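\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sF}{{\mathsf F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}
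\numberwithin{equation}{section}

\begin{document}

\title{On Orlov's reconstruction conjecture for $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Orlov predicts that a smooth projective complex variety is determined by its bounded derived category of coherent $\cD$-modules. This is known for abelian varieties. We show that it fails for varieties without rational curves in every dimension $n\geq 3$. For $n\geq 4$ our examples are \'etale quotients of one abelian variety with non-isomorphic fundamental groups, and for $n\geq 5$ they have trivial canonical bundle. The equivalences are obtained by convolving with an induced $\cD$-module on an abelian surface and descending to quotients by the quaternion group.
\end{abstract}

\maketitle

\section{Main results}

Let $X$ be a smooth projective variety over $\bC$. Write $D^b(X)$ for the bounded derived category of coherent sheaves on $X$, and $D^b(\cD_X)$ for that of coherent $\cD_X$-modules. Since the work of Mukai (\cite{m}) it has been known that $D^b(X)$ does not determine $X$: an abelian variety is derived equivalent to its dual. The category $D^b(\cD_X)$ is more rigid. Using the Fourier transform of Laumon and Rothstein (\cite{l}, \cite{r}), Favero proved that abelian varieties are determined by their derived categories of coherent $\cD$-modules (\cite{f}; the result is also attributed to Arinkin). This is a case of a conjecture of Orlov (see \cite{f}), according to which
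\begin{equation}\label{conj}
D^b(\cD_X)\simeq D^b(\cD_Y)\quad\Longrightarrow\quad X\simeq Y .
\end{equation}

Uniruled varieties have a classical source of equivalences, the Radon transform (\cite{br}, \cite{de}). Applied fibrewise, it relates the projective bundles $\bP(\cE)$ and $\bP(\cE^\vee)$, which need not be isomorphic. We claim no novelty for this observation and do not use it. It says nothing about varieties without rational curves, the class that contains the positive result above, and we know of no earlier counterexample in that class. We show that (\ref{conj}) fails already for finite \'etale quotients of abelian varieties, and that $D^b(\cD_X)$ determines neither the birational class nor the homotopy type of $X$.

\begin{Th}\label{main}
For every $n\geq 3$ there are smooth projective complex varieties $X$, $Y$ of dimension $n$, both aspherical and without rational curves, which admit $\bC$-linear exact equivalences
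$$D^b(\cD_X)\simeq D^b(\cD_Y),\qquad D^b(X)\simeq D^b(Y),$$
and which have the following properties.
\begin{enumerate}
\item If $n=3$, then $X$ and $Y$ are not birational.
\item If $n\geq 4$, then $X$ and $Y$ are finite \'etale quotients of the same abelian variety, and $\pi_1(X)\not\simeq\pi_1(Y)$. In particular, they are neither birational nor homotopy equivalent.
\item If $n\geq 5$, then $X$ and $Y$ have trivial canonical bundle. For $n=5$ their first Betti numbers are zero.
\end{enumerate}
\end{Th}

The equivalences are instances of a general twisting construction. Let a finite group $G$ act on an abelian variety $S$ by group automorphisms, and put $A=\Pic^0(S)$. The group $G$ acts on $\Pic(S)$ by direct image. The exact sequence $0\to A\to\Pic(S)\to\NS(S)\to 0$ gives a homomorphism
$$\partial:\NS(S)^G\longrightarrow H^1(G,A),$$
and $\partial\eta=0$ if and only if some line bundle of class $\eta$ is $G$-invariant up to isomorphism. A cocycle $a\in Z^1(G,A)$ defines an action
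$$\rho_a(g)(x)=gx+a(g)$$
of $G$ on the variety $A$. We write $A_a$ for $A$ with this action. It has a fixed point if and only if $a$ is a coboundary. Given a smooth projective variety $Z$ with a free action of $G$, set
$$X_a=(A_a\times Z)/G .$$
This is a smooth projective variety, fibred over $B=Z/G$ with fibre $A$.

\begin{Th}\label{twist}
Assume that $H^2(G,\bC^*)=0$. Let $a,b\in Z^1(G,A)$ be cocycles such that $[b]-[a]$ lies in the image of $\partial$. Then there are $\bC$-linear exact equivalences
$$D^b(\cD_{X_a})\simeq D^b(\cD_{X_b}),\qquad D^b(X_a)\simeq D^b(X_b),$$
both induced by equivalences of DG categories.
\end{Th}

\begin{rem}
The Galois analogue of $\partial$ was studied by Poonen and Stoll (\cite{ps}). For coherent sheaves, the closest earlier result is due to Addington, Antieau, Frei and Honigs (\cite{aafh}). They show that $\Pic^0$ and $\Pic^{g-1}$ of a curve of genus $g$ over any field are derived equivalent. It is also known that $D^b(X)$ does not determine $\pi_1(X)$ (\cite{s}). What is new here is the statement about $\cD$-modules. Most Fourier--Mukai equivalences have no counterpart for $\cD$-modules, as Favero's theorem shows, but those given by convolution do.
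\end{rem}

The proof of Theorem \ref{twist} has two ingredients. The Fourier--Mukai transform of a line bundle on $S$ is invertible for convolution on $A$, and hence so is the $\cD$-module that it induces. Convolution with this $\cD$-module conjugates $\rho_b(g)$ into $\rho_a(g)$ for each $g$ separately. To pass to the quotient one needs these isomorphisms to be coherent in $g$. This follows from a theorem of Vologodsky (\cite{v}) on the vanishing of negative extensions between derived DG functors. Obstruction arguments of this kind are familiar for group actions on other derived categories; see, e.g., \cite{bp}.

Taking products, we find that the number of varieties with a given category is unbounded.

\begin{Th}\label{many}
For every $r\geq 1$ there are $2^r$ pairwise non-birational smooth projective varieties $W$ of dimension $3r$, without rational curves, whose categories $D^b(\cD_W)$ are all equivalent.
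\end{Th}

\begin{rem}
The equivalences in Theorem \ref{main} do not preserve holonomicity: on $A$, the $\delta$-module at the origin goes to a shift of the $\cD$-module induced from a nonzero vector bundle. We therefore make no claim about holonomic or constructible derived categories. Nor does the construction apply to varieties of general type.
\end{rem}

{\bf Notation.} Varieties are connected and defined over $\bC$, and $\cD$-modules are right modules. DG categories and functors are $\bC$-linear and are regarded in the $\infty$-category of DG categories, so that a functor means a quasi-functor (\cite{t}). Group actions on DG categories are homotopy coherent, and $(-)^{hG}$ denotes homotopy fixed points. Direct images and tensor products are derived. For a small abelian category $\cA$, we write $D^b_{dg}(\cA)$ for its bounded derived DG category.

\section{Proofs}

{\bf Proof of theorem \ref{twist}.} We prove the two equivalences together. Let $\cR_X$ stand for either $\cD_X$ or $\cO_X$, the choice being fixed throughout. Let $\cA_X$ be the abelian category of coherent $\cR_X$-modules, and let $\sC(X)$ be the unbounded derived DG category of quasi-coherent $\cR_X$-modules. We use the following standard facts about smooth projective varieties. For $\cD$-modules see \cite{dg}, \S 5, \cite{gr} and \cite{htt}, \S 1.5; for $\cO$-modules see \cite{bfn}.
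\begin{enumerate}
\item[(C1)] The category $\sC(X)$ is compactly generated, and its subcategory of compact objects is $D^b_{dg}(\cA_X)$.
\item[(C2)] The external product is an equivalence $\sC(X)\otimes\sC(Z)\simeq\sC(X\times Z)$, natural with respect to isomorphisms of $X$ and of $Z$.
\item[(C3)] If a finite group $G$ acts freely on $W$, then $\sC(W/G)\simeq\sC(W)^{hG}$.
\item[(C4)] Direct images are compatible with composition and with external products.
\end{enumerate}
Let $\mu:A\times A\to A$ be the group law. By (C4), the convolution
$$M*N=\mu_*(M\boxtimes N)$$
makes $\sC(A)$ a symmetric monoidal DG category, on which group automorphisms of $A$ act by monoidal functors. Write $\delta_x$ for the direct image of $\bC$ under the inclusion of a point $x\in A$. Then $\delta_0$ is the unit, and $\delta_x*(-)$ is the direct image under translation by $x$. Thus
\begin{equation}\label{affine}
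\rho_a(g)_*\simeq\delta_{a(g)}*g_*(-).
\end{equation}

\begin{lm}\label{rigid}
The space $\Aut(\sC(A))$ of autoequivalences has $\pi_1=\bC^*$ and $\pi_i=0$ for $i\geq2$, at every base point.
\end{lm}

\begin{proof}
This space is a group, so it suffices to work at the identity. By (C1) it is the space of autoequivalences of $D^b_{dg}(\cA_A)$. By \cite{t}, \S 8.1, its fundamental group is the group of units of $\Hom(\Id,\Id)$, and $\pi_i=\Hom(\Id,\Id[1-i])$ for $i\geq 2$. Here morphisms are taken in the triangulated category of quasi-functors.

We apply \cite{v}, Theorem 1(2), which says the following. Let $\cA$ be a small abelian category over a field. Let $F$, $F'$ be quasi-functors from $D^b_{dg}(\cA)$ to itself whose cohomology functors $\cA\to\cA$ vanish in negative degrees and are effaceable in positive degrees. Then $\Hom(F,F'[i])=0$ for $i<0$, and $\Hom(F,F')=\Hom(H^0F,H^0F')$. The identity satisfies the hypothesis. So it remains to check that $\End(\Id_{\cA_A})=\bC$.

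Let $z$ be an endomorphism of $\Id_{\cA_A}$. Every quasi-coherent module is the union of its coherent submodules, so $z$ extends naturally to all quasi-coherent modules. For an affine open subset $j_U:U\hookrightarrow A$, the functor $j_{U*}$ embeds the category of $\cR_A(U)$-modules as a full subcategory. On this subcategory $z$ is multiplication by a central element $z_U\in\cR_A(U)$. The elements $z_U$ are compatible with restriction, so they form a global section of the centre of $\cR_A$. The centre of $\cD_A$ is $\bC$, and $H^0(A,\cO_A)=\bC$. In either case the section is a scalar. Every module $M$ embeds in $\bigoplus_U j_{U*}j_U^*M$, where $U$ runs over a finite affine cover, so $z$ acts on $M$ by this scalar.
\end{proof}

\begin{lm}\label{actions}
Assume that $H^2(G,\bC^*)=0$. Let $\alpha$ and $\beta$ be actions of $G$ on $\sC(A)$ such that $\alpha(g)\simeq\beta(g)$ for every $g\in G$. Then $\alpha$ and $\beta$ are equivalent actions.
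\end{lm}

\begin{proof}
By Lemma \ref{rigid}, $\Aut(\sC(A))$ is an ordinary monoidal groupoid in which the automorphisms of every object are the nonzero scalars. An action is therefore an ordinary monoidal functor from the discrete group $G$ to this groupoid.

Choose isomorphisms $\theta_g:\alpha(g)\to\beta(g)$. The two composites
$$\alpha(g)\alpha(h)\to\alpha(gh)\xrightarrow{\theta_{gh}}\beta(gh),\qquad
\alpha(g)\alpha(h)\xrightarrow{\theta_g\theta_h}\beta(g)\beta(h)\to\beta(gh)$$
differ by a scalar $w(g,h)\in\bC^*$. All functors are $\bC$-linear, so the associativity conditions for $\alpha$ and $\beta$ show that $w$ is a $2$-cocycle for the trivial action of $G$ on $\bC^*$. By hypothesis it is a coboundary. After rescaling the $\theta_g$ we have $w=1$, which says that $\theta$ is an isomorphism of monoidal functors.
\end{proof}

Let $\cP$ be the normalized Poincar\'e bundle on $A\times S$. Its restriction $\cP_x$ to $\{x\}\times S$ is the line bundle represented by $x$. A line bundle $L$ on $S$ with $G$-invariant class $\eta\in\NS(S)$ defines a cocycle $c\in Z^1(G,A)$ representing $\partial\eta$, by the rule
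\begin{equation}\label{cocycle}
g_*L\simeq L\otimes\cP_{c(g)} .
\end{equation}
Replacing $L$ by $L\otimes\cP_x$ changes $c$ by the coboundary of $x$. Under the hypothesis of the theorem we can therefore choose $L$ so that $b=a+c$.

\begin{lm}\label{kernel}
There is an object $K\in\sC(A)$ that is invertible for convolution and satisfies $g_*K\simeq\delta_{c(g)}*K$ for all $g\in G$.
\end{lm}

\begin{proof}
Consider the functor
$$\sF:D^b(A)\to D^b(S),\qquad \sF(\cE)=p_{S*}(p_A^*\cE\otimes\cP).$$
By \cite{m}, Theorem 2.2 and (3.7), it is an equivalence and $\sF(\cE*\cE')\simeq\sF(\cE)\otimes\sF(\cE')$. It sends the skyscraper sheaf $\cO_x$ to $\cP_x$. It commutes with each $g_*$, because $\cP$ is invariant under the diagonal action of $G$. Put $\cK=\sF^{-1}(L)$ and $\cK'=\sF^{-1}(L^{-1})$. Using (\ref{cocycle}) we get
\begin{equation}\label{coherent}
\cK*\cK'\simeq\cO_0,\qquad g_*\cK\simeq\cO_{c(g)}*\cK .
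\end{equation}
For $\cR=\cO$ we take $K=\cK$.

For $\cR=\cD$ we use the induction functor $\ind(\cE)=\cE\otimes_{\cO}\cD$. It commutes with external products. It also commutes with the direct image under any morphism $f:W\to W'$ of smooth projective varieties. Indeed, the transfer bimodule is $\cD_{W\to W'}=f^*\cD_{W'}$, so the projection formula gives
$$f_*\big((\cE\otimes_{\cO_W}\cD_W)\otimes_{\cD_W}\cD_{W\to W'}\big)
\simeq f_*(\cE\otimes_{\cO_W}f^*\cD_{W'})\simeq (f_*\cE)\otimes_{\cO_{W'}}\cD_{W'}.$$
Hence
$$\ind(\cE*\cE')\simeq\ind(\cE)*\ind(\cE'),\qquad \ind(\cO_x)\simeq\delta_x,\qquad \ind(g_*\cE)\simeq g_*\ind(\cE).$$
Applying $\ind$ to (\ref{coherent}) shows that $K=\ind(\cK)$ has the required properties.
\end{proof}

Let $\Phi$ be the autoequivalence $K*(-)$ of $\sC(A)$. By (\ref{affine}) and Lemma \ref{kernel}, for every $g\in G$ there are isomorphisms of DG functors
$$\rho_a(g)_*\circ\Phi\simeq\delta_{a(g)}*g_*K*g_*(-)\simeq K*\delta_{a(g)+c(g)}*g_*(-)\simeq\Phi\circ\rho_b(g)_* .$$
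Apply Lemma \ref{actions} to the action induced by $\rho_a$ and to the conjugate by $\Phi$ of the action induced by $\rho_b$. We find that $\Phi$ lifts to a $G$-equivariant equivalence $\sC(A_b)\simeq\sC(A_a)$. By (C2) and (C3),
$$\sC(X_b)\simeq\big(\sC(A_b)\otimes\sC(Z)\big)^{hG}\simeq\big(\sC(A_a)\otimes\sC(Z)\big)^{hG}\simeq\sC(X_a).$$
An equivalence preserves compact objects, so (C1) completes the proof of Theorem \ref{twist}.

\medskip

{\bf Proof of theorem \ref{main}.} From now on $G=\{\pm1,\pm i,\pm j,\pm k\}$ is the quaternion group. Its Schur multiplier is trivial, that is, $H^2(G,\bC^*)=0$. Every nontrivial subgroup of $G$ contains $-1$.

We first construct abelian surfaces for which $\partial\neq0$. Let $\bH$ be the real quaternions, and let
$$\cH=\bZ+\bZ i+\bZ j+\bZ\omega,\qquad\omega=\tfrac12(1+i+j+k),$$
be the Hurwitz order. For an odd integer $m>0$ put $u=mi+j$ and $d=u\bar u=m^2+1$. Define a complex structure and a real bilinear form on $\bH$ by
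$$I(x)=xu/\sqrt d,\qquad \eta(x,y)=\re(\bar y\,x\,u).$$
Let $S_m$ be the complex torus $(\bH,I)/\cH$. Left multiplication commutes with $I$, so $G$ acts on $S_m$ by group automorphisms.

\begin{lm}\label{surface}
\begin{enumerate}
\item The torus $S_m$ is an abelian surface, and $\eta\in\NS(S_m)^G$.
\item We have $\partial\eta\neq0$.
\item Given an abelian variety $J$, one can choose $m$ so that $\Hom(J,\Pic^0(S_m))=0$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The form $\eta$ is alternating because $\re u=0$, and it is $G$-invariant because $\bar gg=1$. Since $\re(pq)=\re(qp)$, we have
$$\eta(Ix,Iy)=\eta(x,y),\qquad\eta(x,Ix)=\sqrt d\,|x|^2 .$$
For $q=q_0+q_1i+q_2j+q_3k\in\cH$ we have $\re(qu)=-(mq_1+q_2)$. This is an integer, because $m$ is odd and $q_1$, $q_2$ lie either both in $\bZ$ or both in $\frac12+\bZ$. So $\eta$ is integral on $\cH$, and one of $\pm\eta$ is a polarization.

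(2) By the Appell--Humbert theorem (\cite{bl}, \S\S 2.2, 2.3), line bundles of class $\eta$ correspond to maps $\chi:\cH\to U(1)$ such that
$$\chi(x+y)=\chi(x)\chi(y)(-1)^{\eta(x,y)},$$
and pullback by $g$ corresponds to $\chi\mapsto\chi\circ g$. Suppose that $\chi$ is $G$-invariant. Then $\chi(x)^2=\chi(x)\chi(-x)=\chi(0)=1$ for all $x$. Consequently
\begin{equation}\label{chi}
\chi(x+y)=(-1)^{\eta(x,y)}\qquad\text{whenever } y\in Gx .
\end{equation}
Now $\omega+i\omega=i+k$ and $(i+k)\omega=k-1$. Therefore
$$\eta(\omega,i\omega)=\eta(\omega,i+k)=\re\big((1-k)u\big)=0,\qquad\eta(i,k)=\re(-ju)=1 .$$
Applied to the pair $(\omega,i\omega)$, formula (\ref{chi}) gives $\chi(i+k)=1$. Applied to the pair $(i,k)$, it gives $\chi(i+k)=-1$. This is a contradiction.

(3) Right multiplication makes $\cH\otimes\bQ$ a plane over the field $\bQ(u)\simeq\bQ(\sqrt{-d})$, and each $\bQ(u)$-line spans a complex line of $(\bH,I)$. Hence $S_m$ and its dual are isogenous to the square of an elliptic curve with complex multiplication by $\bQ(\sqrt{-d})$. Only finitely many isogeny classes of elliptic curves occur as quotients of $J$. So it suffices to show that the fields $\bQ(\sqrt{-d})$ are infinite in number.

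Let $p\equiv1\pmod4$ be a prime, and choose an odd $m>0$ with $p\mid m^2+1$. The numbers $m^2+1$ and $(m+2p)^2+1$ differ by $4p(m+p)$, which is not divisible by $p^2$. Thus $p$ divides one of them exactly once, and so ramifies in the corresponding field. There are infinitely many such $p$, which proves the claim.
\end{proof}

Put $A=\Pic^0(S_m)$, with $m$ to be specified, and let $c$ be a cocycle representing $\partial\eta$. By Lemma \ref{surface}(2), the group $G$ has no fixed point on $A_c$. For a smooth projective variety $Z$ with a free action of $G$, set
$$X=(A_0\times Z)/G,\qquad Y=(A_c\times Z)/G .$$
Theorem \ref{twist} gives the two equivalences between the categories of $X$ and of $Y$. Below, $Z$ will be a curve of genus at least two or an abelian variety. Then $A\times Z$ is aspherical and has no rational curves, and the same holds for its \'etale quotients $X$ and $Y$.

We recall that a rational map from a smooth variety to a projective variety without rational curves is a morphism (\cite{km}, Corollary 1.5). Hence a birational map between two smooth projective varieties without rational curves is an isomorphism.

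\smallskip

{\it The case $n=3$.} Let $B$ be any smooth projective curve of genus at least two. Its fundamental group surjects onto a free group of rank two, hence onto $G$. Let $Z\to B$ be the corresponding \'etale cover. By Lemma \ref{surface}(3) we can choose $m$ so that $\Hom(\Jac Z,A)=0$. Then every morphism $Z\to A$ is constant.

The projection $p:X\to B$ has a section $s$, given by $0\in A$. A section of the projection $q:Y\to B$ would be a $G$-equivariant morphism $Z\to A_c$. Such a morphism would be constant, with value a fixed point. So $q$ has no section.

Suppose that $X$ and $Y$ are birational, and let $f:X\to Y$ be the resulting isomorphism. Every morphism from an abelian surface to $B$ is constant, so $qf$ is constant on the fibres of $p$. Hence $qf=hp$, where $h=qfs$. The endomorphism $h$ of $B$ is surjective, so it is an automorphism by the Riemann--Hurwitz formula. Then $fsh^{-1}$ is a section of $q$, a contradiction. This proves assertion (1).

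\smallskip

{\it The case $n\geq4$.} Here $m$ is arbitrary.

\begin{lm}\label{pi}
Let $Z$ be an abelian variety on which $G$ acts by automorphisms of the underlying variety, with $-1$ acting as a nonzero translation. Then the action is free, and $\pi_1(X)\not\simeq\pi_1(Y)$.
\end{lm}

\begin{proof}
The action is free because $-1$ has no fixed point and lies in every nontrivial subgroup.

Write $A=V/\Lambda$. For $a\in\{0,c\}$, let $\Gamma_a$ be the group of all affine transformations of $V$ that lift some $\rho_a(g)$. It is an extension of $G$ by $\Lambda$. The group $\Pi_a=\pi_1\big((A_a\times Z)/G\big)$ is an extension of $G$ by the lattice
$$N=\Lambda\oplus H_1(Z,\bZ),$$
and $\Pi_a/H_1(Z,\bZ)=\Gamma_a$. We claim that the abstract group $\Pi_a$ determines $\Gamma_a$.

The element $-1\in G$ acts by $-1$ on $\Lambda$ and trivially on $H_1(Z,\bZ)$. In particular, $G$ acts faithfully on $N$. If $\gamma\in\Pi_a$ has image $g\neq1$ in $G$, then the conjugacy class of $\gamma$ contains the infinite set $\big((1-g)N\big)\gamma$. On the other hand, an element of $N$ has at most eight conjugates. So $N$ is the set of elements with finite conjugacy class. The quotient $\Pi_a/N$ has a unique involution, and the subgroup of $N$ that it fixes is $H_1(Z,\bZ)$. This proves the claim.

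The group $\Gamma_0=\Lambda\rtimes G$ has a subgroup of order eight. Since $\Lambda$ is torsion free, a subgroup of order eight in $\Gamma_c$ would map onto $G$. It would fix the barycentre of any of its orbits in $V$, and this would give a fixed point of $G$ on $A_c$. Hence $\Gamma_0\not\simeq\Gamma_c$, and therefore $\Pi_0\not\simeq\Pi_c$.
\end{proof}

It remains to construct $Z$. We use the presentation
$$G=\langle\sigma,\tau\mid\sigma^2=\tau^2=(\sigma\tau)^2\rangle,$$
in which $\sigma^2=-1$. Let $E$ be an elliptic curve, let $t\in E$ be a point of order four, and put $\epsilon=2t$.

For $n=4$, take $Z=E^2/\langle(\epsilon,\epsilon)\rangle$, with
$$\sigma(z_1,z_2)=(z_1+t,\,-z_2),\qquad\tau(z_1,z_2)=(z_1,\,z_2+t).$$
The maps $\sigma^2$, $\tau^2$, $(\sigma\tau)^2$ are the translations by $(\epsilon,0)$, $(0,\epsilon)$, $(\epsilon,0)$. These points have the same nonzero image in $Z$, so Lemma \ref{pi} applies.

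For $n=5$, take $Z=E^3/\langle(\epsilon,\epsilon,0),(0,\epsilon,\epsilon)\rangle$, with
$$\sigma(z_1,z_2,z_3)=(z_1+t,\,-z_2,\,-z_3),\qquad\tau(z_1,z_2,z_3)=(-z_1,\,z_2+t,\,-z_3+t).$$
Now $\sigma^2$, $\tau^2$, $(\sigma\tau)^2$ are the translations by $(\epsilon,0,0)$, $(0,\epsilon,0)$, $(0,0,\epsilon)$. Again these points have the same nonzero image in $Z$, and Lemma \ref{pi} applies. For $n>5$, multiply this $Z$ by $E^{n-5}$ with the trivial action. The fundamental group is a birational invariant of smooth projective varieties, so assertion (2) follows.

For $n\geq5$, the linear parts of $\sigma$ and $\tau$ on $Z$ have determinant one. The element $-1$ acts as $-1$ on the tangent space of $A$, so that space is the two-dimensional irreducible representation of $G$, which also has determinant one. Thus a nonzero holomorphic top form on $A\times Z$ is invariant under both actions, and it trivializes the canonical bundles of $X$ and $Y$. For $n=5$ there is no nonzero invariant holomorphic $1$-form on $A\times Z$, so $b_1(X)=b_1(Y)=0$. This proves assertion (3), and with it Theorem \ref{main}.

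\medskip

{\bf Proof of theorem \ref{many}.} Choose curves $B_1,\dots,B_r$ of pairwise distinct genera, all at least two. For each $\nu$, let $X_\nu\to B_\nu$ and $Y_\nu\to B_\nu$ be the threefolds constructed in the case $n=3$. For a subset $T\subset\{1,\dots,r\}$ put
$$W_T=\prod_{\nu\in T}X_\nu\times\prod_{\nu\notin T}Y_\nu .$$
These varieties have no rational curves. By Theorem \ref{twist}, (C1) and (C2), their derived categories of coherent $\cD$-modules are all equivalent.

A birational map between $W_T$ and $W_{T'}$ is an isomorphism. The fibres of both varieties over $B_1\times\dots\times B_r$ are abelian varieties, which have no nonconstant maps to any $B_\nu$. Hence this isomorphism and its inverse descend to the base, and we obtain an automorphism $h$ of $B_1\times\dots\times B_r$.

By the theorem of de Franchis, there are only finitely many nonconstant maps from a given curve to a curve of genus at least two. So every morphism $B_1\times\dots\times B_r\to B_\nu$ factors through one of the projections. Since the genera are distinct, $h$ is a product of automorphisms of the factors.

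Finally, let $C\subset B_1\times\dots\times B_r$ be a curve obtained by fixing all coordinates except the $\nu$-th. The restriction of $W_T$ to $C$ is the product of $X_\nu$ or $Y_\nu$ with an abelian variety. It has a section over $C$ if and only if $\nu\in T$. The automorphism $h$ carries $C$ to another curve of the same kind, so $T=T'$. Theorem \ref{many} is proved.

\end{document}
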